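\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Bb}{B_q^{\mathrm{ball}}}
\newcommand{\Bc}{B_q^{\mathrm{cube}}}
\newcommand{\Bh}{B_q^{\mathrm{heat}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Dimension-free estimates for reverse H\"older potentials]{Dimension-free $L^p$ estimates for Riesz transforms related to Schr\"odinger operators with reverse H\"older potentials}
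\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=-\frac12\Delta+V$ on $\R^d$, where $V\ge0$ satisfies a reverse H\"older inequality with exponent $q>1$ on balls, on cubes, or for Gaussian measures. We prove that the $L^p$ estimates of Shen and of Auscher and Ben Ali for $VL^{-1}$, $\nabla^2L^{-1}$ and $\nabla L^{-1/2}$ hold with constants independent of the dimension. For $V^aL^{-a}$, a bound depending only on the exponents and the reverse H\"older constant holds exactly when $1<p\le q/a$ or $p=a=1$. For balls and Gaussian measures we also find necessary and sufficient conditions for $L^\infty$ and $L^1$ bounds that are uniform in the dimension and in the coupling constant. In particular, if $V$ is any non-negative polynomial, the norm of $V^aL^{-a}$ on $L^p(\R^d)$, $1\le p\le\infty$, is bounded in terms of $a$ and the degree of $V$ alone.
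\end{abstract}

\maketitle

\section{Introduction}

Let $V\ge 0$ be locally integrable on $\R^d$ and let
\[
L=-\tfrac12\Delta+V .
\]
Our subject is the size, in high dimensions, of the Riesz transforms
\begin{equation}\label{eq:R}
R_V^af=V^aL^{-a}f=\frac{V^a}{\Gamma(a)}\int_0^\infty e^{-tL}f\;t^{a-1}\,dt,\qquad a>0,
\end{equation}
and of their differential counterparts $\nabla L^{-1/2}$ and $\nabla^2L^{-1}$. Kucharski and Wr\'obel \cite{KW} showed that $R_V^a$ is bounded on $L^p$ for every $V$ when $1<p\le2$ and $a\le 1/p$. They also obtained $L^\infty$ and $L^1$ bounds for potentials of power or exponential growth, and they asked whether the dimension-free $L^\infty$ bounds known for a few special potentials extend to more general classes.

The standard assumption under which the range $a\le 1/p$ can be enlarged is a reverse H\"older inequality. Let $1<q<\infty$, let $K\ge1$, and let $Y$ be a random vector in $\R^d$. We write $V\in B_q^Y(K)$ if
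\begin{equation}\label{eq:RH}
0<\big(\E\, V(x+\rho Y)^q\big)^{1/q}\le K\,\E\, V(x+\rho Y)<\infty\qquad\text{for all }x\in\R^d,\ \rho>0 .
\end{equation}
When $Y$ is uniform on the unit Euclidean ball, uniform on $[-\frac12,\frac12]^d$, or standard Gaussian, we denote this class by $\Bb(K)$, $\Bc(K)$ or $\Bh(K)$, respectively. The first two are the usual definitions of the class $B_q$. Passing from one to the other by the usual argument costs a factor growing with $d$, so we treat them separately and put
\[
B_q(K)=\Bb(K)\cup\Bc(K)\cup\Bh(K).
\]
Our main result is that the reverse H\"older constant alone controls the Riesz transforms.

\begin{theoremx}[Theorem \ref{thm:Lp} and Proposition \ref{pro:sharp}]\label{A}
Let $V\in B_q(K)$, $1<p<\infty$ and $0<a\le q/p$. Then, in every dimension,
\[
\|R_V^af\|_p\le C(p,a,q,K)\,\|f\|_p .
\]
The only other pair $(p,a)\in[1,\infty]\times(0,\infty)$ which admits a bound depending only on $p,a,q,K$ is $p=a=1$.
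\end{theoremx}

\noindent The case $a=1$ leads to estimates for derivatives. The gradient is measured in the Euclidean norm and the Hessian in the Hilbert--Schmidt norm.

\begin{theoremx}[Corollary \ref{cor:der}]\label{B}
Let $V\in B_q(K)$. Then, in every dimension, for $u\in C_c^\infty$ and $f\in L^2\cap L^p$,
\begin{align*}
\|\nabla^2u\|_p+\|Vu\|_p&\le C(p,q,K)\,\|-\tfrac12\Delta u+Vu\|_p, &&1<p\le q,\\
\|\nabla L^{-1/2}f\|_p+\|V^{1/2}L^{-1/2}f\|_p&\le C(p,q,K)\,\|f\|_p, &&1<p\le 2q .
\end{align*}
\end{theoremx}

\noindent With constants depending on $d$, these inequalities are due to Shen \cite{Shen} for $q\ge d/2$, $d\ge3$, and to Auscher and Ben Ali \cite{AB} in general. Their proofs rest on doubling and on covering or Calder\'on--Zygmund arguments, which we cannot use. Instead we compare the norm of $V^be^{-tL}$ at the times $t$ and $t/2$. Where a smoothed average of $V$ at scale $\sqrt t$ is at most a large multiple of $1/t$, the reverse H\"older inequality gives the required bound directly. On the remaining set the semigroup has small norm, and that contribution is absorbed.

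At the endpoints something more than \eqref{eq:RH} is needed, and we determine what it is. Let $P_t=e^{t\Delta/2}$ and
\begin{equation}\label{eq:vm}
v_x(t)=P_tV(x),\qquad m_x(t)=\int_0^tv_x(s)\,ds .
\end{equation}
Since \eqref{eq:RH} does not change when $V$ is multiplied by a constant $\lambda>0$, we look for bounds uniform in $\lambda$.

\begin{theoremx}[Theorems \ref{thm:Linf} and \ref{thm:L1}]\label{C}
Let $V\in\Bb(K)\cup\Bh(K)$.
\begin{enumerate}
\item Let $a>0$. Then $N=\sup_{\lambda>0}\|R^a_{\lambda V}\|_\infty$ is finite if and only if, for some $H$,
\begin{equation}\label{eq:S}
tV(x)\le H\,m_x(t)\qquad\text{for a.e. $x$ and all $t>0$.}
\end{equation}
\item Let $0<a\le q$. Then $N=\sup_{\lambda>0}\|R^a_{\lambda V}\|_1$ is finite if and only if, for some $H$,
\begin{equation}\label{eq:T}
\int_0^tv_x(s)^a\,s^{a-1}\,ds\le H\,m_x(t)^a\qquad\text{for a.e. $x$ and all $t>0$.}
\end{equation}
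\end{enumerate}
In both cases, each of $N$ and the least admissible $H$ is bounded in terms of the other and of $a,q,K$ only.
\end{theoremx}

\noindent Condition \eqref{eq:S} does not involve $a$. Thus the uniform $L^\infty$ bound for one power implies it for all powers. We do not prove a dimension-free version of Theorem \ref{C} for $\Bc(K)$. Part (1) answers the question from \cite{KW}, and the following consequence shows that its hypotheses are easy to check.

\begin{theoremx}[Corollary \ref{cor:pol}]\label{D}
Let $V\ne0$ be a non-negative polynomial of degree at most $n$ on $\R^d$. Then
\[
\|R_V^af\|_p\le C(n,a)\,\|f\|_p,\qquad a>0,\quad 1\le p\le\infty,
\]
and both inequalities of Theorem \ref{B} hold for all $1<p<\infty$ with a constant $C(n,p)$. The same is true, with constants depending also on $\alpha>0$, for every non-zero finite sum $V=\sum_j\|\pi_j\|^\alpha$, where the $\pi_j$ are polynomial maps of degree at most $n$ with values in normed spaces.
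\end{theoremx}

\noindent Singular potentials are covered as well. For the Coulomb repulsion $V=\sum_{i<j}|x_i-x_j|^{-1}$ of particles $x_i\in\R^3$, the two inequalities of Theorem \ref{B} hold for $1<p<3$ and $1<p<6$, respectively, uniformly in the number of particles.

Let us compare these statements with earlier dimension-free results. The case $V=0$ is Stein's theorem \cite{St83}. The harmonic oscillator was treated in \cite{HRST,LP,Ku1}. Dziuba\'nski \cite{Dz1} proved the $L^1$ and $L^\infty$ boundedness of $R_V^a$ for polynomials in a fixed dimension. Urban and Zienkiewicz \cite{UZ} obtained dimension-free bounds for $R^1_V$ on $L^\infty$, and for $\nabla L^{-1/2}$ on $L^p$, when the polynomial satisfies an algebraic condition of C.~Fefferman. Kucharski \cite{Ku2} handled sums of one-variable potentials comparable to $|x_i|^\alpha$ with $\alpha\le2$, on $L^\infty$ for all $a$ and on $L^1$ for $a\le1$. Corollary \ref{cor:pol} removes Fefferman's condition, the separation of variables, and the restrictions on $\alpha$ and $a$.

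For arbitrary $V\ge0$, Dziuba\'nski \cite{Dz2} proved a dimension-free bound for $\nabla L^{-1/2}$ when $1<p\le2$, and showed that this range cannot be enlarged. See also \cite{Ou} for weak type $(1,1)$ and \cite{Dz3} for $L^1$ bounds on the line. To our knowledge, dimension-free bounds for $\nabla L^{-1/2}$ with $p>2$, or for $VL^{-1}$ with $p>1$, have so far required either a special structure of $V$ or a pointwise condition on its derivatives, as in \cite{Ok}.

Several of our tools come from elsewhere. The use of the Feynman--Kac formula at the endpoints follows \cite{KW}, and the interpolation in Proposition \ref{pro:der} is that of \cite[Section 6]{AB}. Step 2 of Proposition \ref{pro:main} is an uncertainty principle in the spirit of Fefferman and Phong \cite{Fe}. Weight conditions defined by heat extensions appear in \cite{PV}, and their dimension-free theory in \cite{SZ}. Lemma \ref{lem:mart} is a quantitative form of known facts about continuous martingales \cite{Ka}. Proposition \ref{pro:cube} uses the method of modified logarithmic Sobolev inequalities, see \cite{BL}.

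Section \ref{sec:def} contains the definitions and two reductions valid for all potentials. In Section \ref{sec:RH} we transfer \eqref{eq:RH} to averages with a Gaussian factor. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:Lp}, and the two parts of Theorem \ref{C} in Sections \ref{sec:Linf} and \ref{sec:L1}. Section \ref{sec:ex} gives the examples and the sharpness of Theorem \ref{A}.

\subsection*{Notation}
We write $\|\cdot\|_p$ both for the norm of $L^p=L^p(\R^d)$ and for the operator norm on this space, and $p'$ for the conjugate exponent. The letter $G$ denotes a standard Gaussian vector in $\R^d$, independent of the other random variables next to which it appears. We put $\dtv(Y,Y')=\sup_E|\P(Y\in E)-\P(Y'\in E)|$ and recall that $\dtv(G,G+h)\le|h|$. The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ may depend on the numerical parameters of the statement being proved. They never depend on $d$ or $V$, unless a specific potential in a fixed dimension is under discussion.

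\section{Definitions and two general results on $L^p$}\label{sec:def}

Fix a Borel function $V\colon\R^d\to[0,\infty)$ in $L^1_{\rm loc}$. The operator $L$ is the self-adjoint operator of the closed form
\[
Q(u,u)=\tfrac12\|\nabla u\|_2^2+\|V^{1/2}u\|_2^2 .
\]
Let $X$ be Brownian motion, started at $x$ under $\E_x$, and let $A_t=\int_0^tV(X_s)\,ds$. The Feynman--Kac formula \cite[Section 6]{Si} reads
\begin{equation}\label{eq:FK}
e^{-tL}f(x)=\E_x\big[e^{-A_t}f(X_t)\big].
\end{equation}
We use \eqref{eq:FK} and \eqref{eq:R} as definitions for all Borel $f\ge0$. The operators $e^{-tL}$ are symmetric and $0\le e^{-tL}f\le P_tf$. Norms of positivity-preserving operators are computed on non-negative functions. In particular,
\[
\|R_V^a\|_\infty=\|R_V^a\one\|_\infty,\qquad \|R_V^a\|_1=\|L^{-a}(V^a)\|_\infty .
\]
The operator $\nabla L^{-1/2}$ is the strong $L^2$ limit of $\nabla(L+\varepsilon)^{-1/2}$ as $\varepsilon\to0^+$.

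We shall use three classical estimates. In each of them $1<p<\infty$ and $C_p$ depends only on $p$:
\begin{gather}
\Big\|\sup_{t>0}P_t|f|\Big\|_p\le C_p\|f\|_p, \label{eq:max}\\
\|(L+\varepsilon)^{i\tau}\|_p\le C_p\,e^{\pi|\tau|}\qquad(\varepsilon>0,\ \tau\in\R), \label{eq:imag}\\
\|\nabla u\|_p\le C_p\|(-\Delta)^{1/2}u\|_p,\qquad \|\nabla^2u\|_p\le C_p\|\Delta u\|_p . \label{eq:stein}
\end{gather}
They come from \cite{St70}, \cite{Co} and \cite{St83}, respectively. The potential $V=0$ is allowed in \eqref{eq:imag}. The second inequality in \eqref{eq:stein} follows from the first and its $\ell^2$-valued extension.

Our first reduction shows that it is enough to estimate the semigroup at a single time.

\begin{pro}\label{pro:red}
Let $1<p_0\le2$ and $b>0$, and assume that $\|V^be^{-tL}\|_{p_0}\le C_0t^{-b}$ for all $t>0$. If $p_0\le p<\infty$ and $0<ap<bp_0$, then $\|R_V^a\|_p\le C(p_0,b,C_0,p,a)$.
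\end{pro}

\begin{proof}
Let $E_k=\{2^{k-1}<V\le2^k\}$ and $T_uf=\sum_{k\in\Z}\one_{E_k}e^{-u2^{-k}L}f$. For $f\ge0$, the substitution $t=u2^{-k}$ on $E_k$ gives
\[
\Gamma(a)R_V^af\le\int_0^\infty T_uf\;u^{a-1}\,du .
\]
By \eqref{eq:max} we have $\|T_u\|_p\lesssim1$. Jensen's inequality gives $(T_uf)^{p/p_0}\le T_u(f^{p/p_0})$, so that $\|T_u\|_p\le\|T_u\|_{p_0}^{p_0/p}$. It therefore suffices to prove, for each fixed $\theta\in(0,1)$, that
\begin{equation}\label{eq:Tu}
\|T_u\|_{p_0}\lesssim u^{-(1-\theta)b},\qquad u\ge1 .
\end{equation}
The hypothesis and the same use of Jensen's inequality show that
\begin{equation}\label{eq:Ek}
\|\one_{E_k}e^{-tL}\|_{p_0}\lesssim(2^kt)^{-b},\qquad \|\one_{E_k}e^{-tL}\|_{2}\lesssim(2^kt)^{-bp_0/2}.
\end{equation}

Let $r=p_0'\ge2$ and $0\le g\in L^r$. Put $g_k=g\one_{E_k}$, $c_k=\int g_k^r$ and $h_k=e^{-u2^{-k}L}g_k$, so that $T_u^*g=\sum_kh_k$. By the first bound in \eqref{eq:Ek} and duality,
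\begin{equation}\label{eq:h1}
\int h_k^r\lesssim u^{-br}c_k\le c_k .
\end{equation}
For $j\le k$, Jensen's inequality, symmetry and the second bound in \eqref{eq:Ek} give
\begin{equation}\label{eq:h2}
\int(h_jh_k)^{r/2}\le\int g_k^{r/2}\,e^{-u(2^{-j}+2^{-k})L}\big(g_j^{r/2}\big)\lesssim2^{-(k-j)bp_0/2}(c_jc_k)^{1/2}.
\end{equation}
Let $n=\lceil r\rceil$. Since $r/n\le1$,
\[
\int\Big(\sum_kh_k\Big)^r\le\sum_{k_1,\dots,k_n}\int\prod_{i=1}^nh_{k_i}^{r/n}.
\]
Write $w=\max_ik_i-\min_ik_i$. We apply H\"older's inequality in two ways: with \eqref{eq:h1} for every factor, or with \eqref{eq:h2} for the two extreme indices and \eqref{eq:h1} for the rest. This yields
\[
\int\prod_{i}h_{k_i}^{r/n}\lesssim\min\big(u^{-br},2^{-wbp_0/n}\big)\prod_ic_{k_i}^{1/n}\le u^{-(1-\theta)br}\,2^{-\theta wbp_0/n}\sum_ic_{k_i}.
\]
At most $(2w+1)^{n-1}$ tuples have a given $w$ and a given $i$-th entry. Summing, we obtain $\|T_u^*g\|_r^r\lesssim u^{-(1-\theta)br}\sum_kc_k$, which proves \eqref{eq:Tu}.
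\end{proof}

The second reduction passes from $R_V^1$ to derivatives.

\begin{pro}\label{pro:der}
Let $1<p_0<\infty$, let $V\in L^{p_0}_{\rm loc}$, and assume that $\|R_V^1\|_{p_0}\le C_0$. Then
\[
\|\nabla^2u\|_{p_0}+\|Vu\|_{p_0}\le C(p_0,C_0)\|-\tfrac12\Delta u+Vu\|_{p_0},\qquad u\in C_c^\infty,
\]
and $\|\nabla L^{-1/2}f\|_p\le C(p,p_0,C_0)\|f\|_p$ for $p_0\le p<2p_0$ and $f\in L^2\cap L^p$.
\end{pro}

\begin{proof}
Let $u\in C_c^\infty$ and $f=-\frac12\Delta u+Vu\in L^1\cap L^{p_0}$. For real $g\in L^1\cap L^\infty$ the function $w=(L+\varepsilon)^{-1}g$ is bounded and lies in the form domain. Hence $\int ug=Q(u,w)+\varepsilon\int uw=\int(f+\varepsilon u)w$, which means that $u=(L+\varepsilon)^{-1}(f+\varepsilon u)$. Thus $\|Vu\|_{p_0}\le C_0\|f+\varepsilon u\|_{p_0}$. The first claim follows on letting $\varepsilon\to0$ and using \eqref{eq:stein}.

For the second claim let $D=-\frac12\Delta+\varepsilon$ and $\kappa>0$. The operators $U_z=D^zP_\kappa(L+\varepsilon)^{-z}$, $0\le\operatorname{Re}z\le1$, form a bounded analytic family on $L^2$. For $f\in L^2\cap L^{p_0}$ we have $D(L+\varepsilon)^{-1}f=f-V(L+\varepsilon)^{-1}f$ in the sense of distributions, so $\|U_1\|_{p_0}\le1+C_0$. Define $p_1\in(1,\infty)$ by $2/p=1/p_0+1/p_1$. By \eqref{eq:imag},
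\[
\|U_{i\tau}\|_{p_1}+\|U_{1+i\tau}\|_{p_0}\lesssim e^{2\pi|\tau|}
\]
uniformly in $\varepsilon$ and $\kappa$. Stein's interpolation theorem gives $\|U_{1/2}\|_p\lesssim1$. By the binomial series, $(-\frac12\Delta)^{1/2}D^{-1/2}=(I-\varepsilon D^{-1})^{1/2}$ has norm at most $2$ on $L^p$. So \eqref{eq:stein} implies $\|P_\kappa\nabla(L+\varepsilon)^{-1/2}f\|_p\lesssim\|f\|_p$. We let $\kappa\to0$, then $\varepsilon\to0$, and apply Fatou's lemma.
\end{proof}

\section{Reverse H\"older inequalities for smoothed averages}\label{sec:RH}

The semigroup $e^{-tL}$ is dominated by Gaussian averages, so we need \eqref{eq:RH} for measures with a Gaussian convolution factor. The goal of this section is Corollary \ref{cor:smooth}. Each class $B_q^Y(K)$ is invariant under translations and dilations of $V$. Hence, to prove that one class is contained in another, it is enough to verify \eqref{eq:RH} for $x=0$ and one value of $\rho$.

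We call an integrable random vector $Y$ \emph{$\sigma$-concentrated} if
\[
\log\E\,e^{\psi(Y)}\le\E\,\psi(Y)+\tfrac12\sigma^2\Lip(\psi)^2
\]
for every Lipschitz $\psi\colon\R^d\to\R$. By Gaussian concentration \cite{Le}, a $\sigma$-Lipschitz image of a standard Gaussian vector is $\sigma$-concentrated. A sum of independent $\sigma_j$-concentrated vectors is $(\sum\sigma_j^2)^{1/2}$-concentrated, as one sees by integrating one summand at a time. By Fatou's lemma this remains true for series that converge in mean.

\begin{lemma}\label{lem:mix}
Let $V\in B_q^Y(K)$.
\begin{enumerate}
\item If $\dtv(Y,Y')\le(2K)^{-q'}$, then $\E V(x+Y)\le2\,\E V(x+Y')$ for all $x$.
\item Suppose that $\dtv(Y,Y+h)\le M|h|$ for all $h\in\R^d$. If $Y'$ is $\sigma$-concentrated and independent of $Y$, then $V\in B_q^{Y+Y'}(K')$ with $K'=K'(q,K,M,\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Couple $Y$ and $Y'$ so that $\P(Y\ne Y')=\dtv(Y,Y')$. By H\"older's inequality,
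\[
\E V(x+Y)\le\E V(x+Y')+K\,\P(Y\ne Y')^{1/q'}\,\E V(x+Y),
\]
and the last term is at most half of the left-hand side.

(2) Let $F(y)=\E V(y+Y)$ and $\ell=M(2K)^{q'}$. Applying (1) along a segment gives $|\log F(y)-\log F(y')|\le1+\ell|y-y'|$. Therefore $\psi(y)=\inf_{y'}(\log F(y')+\ell|y-y'|)$ is $\ell$-Lipschitz and $\psi\le\log F\le\psi+1$. It follows that
\[
\E V(Y+Y')^q\le K^q\,\E F(Y')^q\le(eK)^qe^{q^2\ell^2\sigma^2/2}\,e^{q\E\psi(Y')} .
\]
Finally, $e^{\E\psi(Y')}\le\E F(Y')=\E V(Y+Y')$.
\end{proof}

For Euclidean balls we can reach the Gaussian measure itself.

\begin{pro}\label{pro:ball}
We have $\Bb(K)\subseteq\Bh(K')$ with $K'=K'(q,K)$.
\end{pro}

\begin{proof}
Let $V\in\Bb(K)$. Let $U$ be uniform on the unit ball, whose volume is $\omega_d$, and put $r_0=\sqrt d/5$. Since $\omega_{d-1}/\omega_d\le\sqrt d$, for $r\ge r_0$ we have
\[
\dtv(rU,rU+h)\le\frac{\omega_{d-1}|h|}{\omega_d\,r}\le5|h| .
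\]
By Lemma \ref{lem:mix}(2), $V\in B_q^{G+rU}(K_1)$ for all $r\ge r_0$, with $K_1\lesssim1$. Let $F(r)=\E V(G+rU)$. Conditioning on $U$ shows that $\dtv(G+rU,G+r'U)\le|r-r'|$. Hence Lemma \ref{lem:mix}(1) gives, with $\ell=(2K_1)^{q'}$,
\begin{equation}\label{eq:Fr}
|\log F(r)-\log F(r')|\le1+\ell|r-r'|,\qquad r,r'\ge r_0 .
\end{equation}

Let $\chi$ be the length of a standard Gaussian vector in $\R^{d+2}$, independent of $G$ and $U$. The density of $\chi U$ at $y$ is proportional to $\int_{|y|}^\infty re^{-r^2/2}\,dr$, so $\chi U$ is a standard Gaussian vector in $\R^d$. From $\Gamma(s+1)\ge(s/e)^s$ we get
\[
(2\pi)^{-d/2}\omega_dr_0^d\le(er_0^2/d)^{d/2}\le e^{-d}.
\]
Thus, on the ball of radius $r_0$, the density of $\chi U$ is at most $e^{-d}$ times that of $r_0U$. In particular $\P(\chi<r_0)\le e^{-d}<\frac12$. As $\E\chi^2=d+2$, the median $r_1$ of $\chi$ lies in $[r_0,3\sqrt d]$. By Gaussian concentration, $\P(|\chi-r_1|>s)\le e^{-s^2/2}$. Using \eqref{eq:Fr} we obtain
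\begin{align*}
\E V(G+\chi U)^q&\le K_1^q\Big(e^{-d}F(r_0)^q+\E\big[F(\chi)^q;\,\chi\ge r_0\big]\Big)\\
&\lesssim F(r_1)^q\Big(e^{-d+3q\ell\sqrt d}+\E e^{q\ell|\chi-r_1|}\Big)\lesssim F(r_1)^q .
\end{align*}
On the other hand, $\E V(G+\chi U)\ge\E[F(\chi);\,r_1\le\chi\le r_1+2]\gtrsim F(r_1)$. Since $G+\chi U$ has the law of $\sqrt2\,G$, the proof is complete.
\end{proof}

For cubes we obtain a Gaussian measure convolved with an arbitrarily small cube. The proof uses the tensorization of entropy, the superadditivity of relative entropy with respect to a product measure, Pinsker's inequality, and the Gaussian logarithmic Sobolev inequality. All four can be found in \cite[Chapters 4 and 5]{BLM}. We write $\gamma$ for the standard Gaussian measure, on $\R^d$ or on $\R$, and
\[
\Ent(g)=\int g\log g\,d\gamma-\Big(\int g\,d\gamma\Big)\log\int g\,d\gamma .
\]

\begin{pro}\label{pro:cube}
Let $U$ be uniform on $[-\frac12,\frac12]^d$ and let $0<\eta\le1$. Then $\Bc(K)\subseteq B_q^{G+\eta U}(K')$ with $K'=K'(q,K,\eta)$.
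\end{pro}

\begin{proof}
Let $V\in\Bc(K)$ and $F(y)=\E V(y+\eta U)$. The function $F$ is positive and continuous. By Lemma \ref{lem:mix}(1), for each coordinate vector $e_i$,
\begin{equation}\label{eq:coord}
F(y+he_i)\approx F(y),\qquad|h|\le\eta .
\end{equation}
In particular $|\log F|$ grows at most linearly, so the integrals below are finite. We shall prove that
\begin{equation}\label{eq:ent}
\Ent(F^q)\lesssim\int F^q\,d\gamma .
\end{equation}
This is enough. Indeed, normalize $V$ so that $\int F^q\,d\gamma=1$. Then $\E V(G+\eta U)^q\le K^q$, while Jensen's inequality for the measure $F^q\,d\gamma$ gives
\[
\E V(G+\eta U)=\int F^{1-q}F^q\,d\gamma\ge\exp\big(-\Ent(F^q)/q'\big)\gtrsim1 .
\]

Consider the probability measure with density $V/F(y)$ with respect to the law of $y+\eta U$. By Jensen's inequality and \eqref{eq:RH}, its relative entropy is at most $q'\log K$. Let $\sigma_i(y)$ be the $L^1$ distance between its $i$-th marginal and the uniform distribution. Pinsker's inequality and superadditivity give
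\[
\sum_{i=1}^d\sigma_i(y)^2\le2q'\log K .
\]
By tensorization, \eqref{eq:ent} will follow once we prove the one-dimensional inequality
\begin{equation}\label{eq:ent1}
\Ent(f^2)\lesssim\int_\R f^2\sigma^2\,d\gamma ,
\end{equation}
where $f=F^{q/2}$ and $\sigma=\sigma_i$ are regarded as functions of $s=y_i$, the other coordinates being fixed.

Let $w(s)$ be the mean of $V$ over $\{z:\ z_i=s,\ |z_j-y_j|\le\eta/2\text{ for }j\ne i\}$, and let $I_s=[s-\eta/2,s+\eta/2]$. Then $F(s)$ is the mean of $w$ over $I_s$, and $F(s)\sigma(s)$ is the mean of $|w-F(s)|$ over $I_s$. If $|s-s'|\le\eta/2$, averaging over $I_s\cap I_{s'}$ gives $|F(s)-F(s')|\le2F(s)\sigma(s)+2F(s')\sigma(s')$. In view of \eqref{eq:coord},
\begin{equation}\label{eq:incr}
f(s)\approx f(s'),\qquad|f(s)-f(s')|\lesssim(f\sigma)(s)+(f\sigma)(s'),\qquad|s-s'|\le\eta/2 .
\end{equation}
Let $J_s$ be the closed interval of length $\eta/2$ which contains $s$ and whose centre is as close to $0$ as possible. Let $g(s)$ be the mean of $f$ over $J_s$. Then $g\approx f$, and $g$ is locally Lipschitz and constant on $[-\eta/4,\eta/4]$. Elsewhere,
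\[
|g'(s)|=\tfrac2\eta\,\big|f(s)-f\big(s-\tfrac\eta2\operatorname{sgn}s\big)\big| .
\]
For $s'\in J_s$ we have $|s'|\le\max(|s|,\frac14)$, and hence $e^{-s^2/2}\le2e^{-s'^2/2}$. So \eqref{eq:incr} and Fubini's theorem yield
\begin{equation}\label{eq:g}
\int\big(|g'|^2+|f-g|^2\big)\,d\gamma\lesssim\int f^2\sigma^2\,d\gamma .
\end{equation}

Recall that $\Ent(f^2)=\min_{c>0}\int c^2\,\Theta(f/c)\,d\gamma$, where
\[
\Theta(z)=z^2\log z^2-z^2+1\approx(z-1)^2\log(e+z).
\]
If $0<z\lesssim\zeta$, then $\Theta(z)\lesssim\Theta(\zeta)+(z-\zeta)^2$. Indeed, for $\zeta\ge2$ we have $\Theta(z)\lesssim\zeta^2\log\zeta\approx\Theta(\zeta)$, and for $\zeta<2$ we have $\Theta(z)\lesssim(z-1)^2\le2(\zeta-1)^2+2(z-\zeta)^2$. We apply this to $z=f/c$ and $\zeta=g/c$, with $c$ optimal for $g$, and then use the logarithmic Sobolev inequality:
\[
\Ent(f^2)\lesssim\Ent(g^2)+\int|f-g|^2\,d\gamma\le\int\big(2|g'|^2+|f-g|^2\big)\,d\gamma .
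\]
Together with \eqref{eq:g}, this proves \eqref{eq:ent1}.
\end{proof}

We also need a slightly higher moment and a negative moment. Both come from the continuity of Brownian martingales.

\begin{lemma}\label{lem:mart}
Let $(\F_s)$ be the augmented filtration of a Brownian motion of any dimension. Let $Z\ge0$ be $\F_\infty$-measurable, with $\E Z=1$ and
\[
\E[Z^q\mid\F_s]\le K^q\,\E[Z\mid\F_s]^q,\qquad s\ge0 .
\]
Then $\E Z^{q+\varepsilon}+\E Z^{-\delta}\le C$, where $\varepsilon,\delta\in(0,1]$ and $C$ depend only on $q$ and $K$.
\end{lemma}

\begin{proof}
Both conditional expectations have continuous versions. Let $M_s=\E[Z\mid\F_s]$ and $M^*=\sup_sM_s\ge Z$. By optional stopping, every stopping time $\tau$ satisfies
\begin{equation}\label{eq:stop}
\E[Z^q;\,\tau<\infty]\le K^q\,\E[M_\tau^q;\,\tau<\infty].
\end{equation}
For $\lambda\ge1$ let $\tau=\inf\{s:M_s>\lambda\}$. Then $M_\tau=\lambda$ on $\{\tau<\infty\}=\{M^*>\lambda\}$. Doob's inequality for the martingale restarted at $\tau$, together with \eqref{eq:stop}, gives
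\[
\Phi(\lambda):=\int_\lambda^\infty qu^{q-1}\P(M^*>u)\,du\le\E\big[(M^*)^q;\,M^*>\lambda\big]\le D\lambda^q\,\P(M^*>\lambda),
\]
where $D=(q'K)^q$. Thus $\Phi(1)\le D$ and $q\Phi(\lambda)\le-D\lambda\Phi'(\lambda)$ a.e., so $\Phi(\lambda)\le D\lambda^{-q/D}$. Since $\lambda^q\,\P(Z>2\lambda)\le\Phi(\lambda)$, this bounds $\E Z^{q+\varepsilon}$ for $\varepsilon<q/D$.

Next let $\Omega_n$ be the event that $M$ hits $2^{-n}$ in finite time, $n\ge0$. These events decrease, and $\E[Z;\Omega_n]=2^{-n}\P(\Omega_n)$. By H\"older's inequality and \eqref{eq:stop},
\[
2^{-n-1}\P(\Omega_n)\le\E[Z;\,\Omega_n\setminus\Omega_{n+1}]\le K2^{-n}\,\P(\Omega_n)^{1/q}\,\P(\Omega_n\setminus\Omega_{n+1})^{1/q'} .
\]
Hence $\P(Z<2^{-n})\le\P(\Omega_n)\le(1-(2K)^{-q'})^n$, which bounds $\E Z^{-\delta}$ for small $\delta$.
\end{proof}

\begin{cor}\label{cor:smooth}
Let $V\in B_q(K)$ and $0<\eta\le1$. There is a random vector $Y$, independent of $G$ and satisfying $\E\langle Y,\xi\rangle^2\le\eta^2|\xi|^2$ for all $\xi\in\R^d$, with the following property. For all $x\in\R^d$ and $t>0$, the variable
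\[
Z=\frac{V(x+\sqrt t\,(G+Y))}{\E V(x+\sqrt t\,(G+Y))}
\]
is well defined and
\begin{equation}\label{eq:two}
\E Z^{q+\varepsilon}+\E Z^{-\delta}\le C .
\end{equation}
Here $\varepsilon,\delta\in(0,1]$ and $C$ depend only on $q,K,\eta$. If $V\in\Bb(K)\cup\Bh(K)$, one can take $Y=0$, and the constants depend only on $q$ and $K$.
\end{cor}

\begin{proof}
If $V\in\Bh(K)$, the Markov property shows that $Z=V(X_t)/P_tV(x)$ satisfies the hypothesis of Lemma \ref{lem:mart}. Proposition \ref{pro:ball} reduces balls to this case.

Let $V\in\Bc(K)$. Applying the normal distribution function coordinatewise, we find a $2$-Lipschitz map $\Psi\colon\R^{2d}\to\R^d$ which carries the standard Gaussian measure to the law of $G+\eta U$. Let $W$ be a Brownian motion in $\R^{2d}$ with filtration $(\F_s)$, and put
\[
\xi_k=\Psi(W_k-W_{k-1}),\qquad\Xi=\sum_{k\ge1}2^{-k/2}\xi_k .
\]
Then $\Xi$ has the law of $G+Y$, where $Y=\eta\sum_k2^{-k/2}U_k$ and the $U_k$ are independent copies of $U$. The vector $Y$ is centred and has covariance $\eta^2I/12$.

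Let $k-1\le s<k$. Conditionally on $\F_s$ we have $2^{(k+1)/2}\,\Xi=\xi_{k+1}+Y'$, where
\[
Y'=\text{constant}+\sqrt2\,\xi_k+\sum_{j\ge k+2}2^{(k+1-j)/2}\xi_j .
\]
Under the conditional law, $Y'$ is $4$-concentrated and independent of $\xi_{k+1}$, and $\xi_{k+1}$ is distributed as $G+\eta U$. In particular $\dtv(\xi_{k+1},\xi_{k+1}+h)\le|h|$. Proposition \ref{pro:cube} and Lemma \ref{lem:mix}(2) now show that \eqref{eq:RH} holds for the conditional law of $\Xi$, with a constant depending only on $q,K,\eta$. So Lemma \ref{lem:mart} applies to $V(x+\sqrt t\,\Xi)/\E V(x+\sqrt t\,\Xi)$.
\end{proof}

\section{$L^p$ boundedness for reverse H\"older potentials}\label{sec:Lp}

The next proposition is the central estimate of the paper.

\begin{pro}\label{pro:main}
Let $V\in B_q(K)$ and $1<p_0\le2$. There are $\varepsilon>0$ and $C_0$, depending only on $p_0,q,K$, such that for $b=(q+\varepsilon)/p_0$,
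\begin{equation}\label{eq:main}
\|V^be^{-tL}\|_{p_0}\le C_0\,t^{-b},\qquad t>0 .
\end{equation}
\end{pro}

\begin{proof}
Let $r=p_0'\ge2$. Define $\theta$ by $2\theta^{2/r}=2^{-q-3}$, put $N=2/\theta^2$, and choose $0<\eta\le\theta$ so that
\[
e^{N^2/4}\sqrt{2\eta}\le\theta^2/2 .
\]
These numbers depend only on $p_0$ and $q$. Let $Y,\varepsilon,\delta,C$ be given by Corollary \ref{cor:smooth} for this $\eta$, and note that $b\le q+1$. Finally, choose $\Lambda\ge1$ so that
\[
(C\Lambda^{-\delta/2})^{1/2}+\Lambda^{-1/4}\le\eta .
\]
The operators $S_tf(x)=\E f(x+\sqrt t\,Y)$ are positivity-preserving contractions on every $L^p$, and they commute with $P_t$. Put
\[
E_t=\{x\in\R^d:\ t\,S_tP_tV(x)>\Lambda\}.
\]

\textbf{Step 1.} Let $\|f\|_2=1$ and $u=e^{-tL/2}f$. By the spectral theorem $Q(u,u)\le1/(et)$, so
\begin{equation}\label{eq:u}
\|u\|_2\le1,\qquad t\|\nabla u\|_2^2\le1,\qquad t\int V|u|^2\le1 .
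\end{equation}
The Fourier multiplier of $I-S_t$ is bounded by $\sqrt t\,\E|\langle Y,\xi\rangle|\le\eta\sqrt t\,|\xi|$. Hence
\begin{equation}\label{eq:IS}
\|(I-S_t)u\|_2\le\eta\le\theta .
\end{equation}

\textbf{Step 2.} We claim that also $\|\one_{E_t}u\|_2\le\theta$. We may assume that $f\ge0$, so that $u\ge0$. Let $D=\{tV\le\sqrt\Lambda\}$. The negative moment in \eqref{eq:two} gives $S_tP_t\one_D\le C\Lambda^{-\delta/2}$ on $E_t$. By the Cauchy--Schwarz inequality,
\[
\big(S_tP_t(\one_Du)\big)^2\le C\Lambda^{-\delta/2}\,S_tP_t(u^2)\qquad\text{on }E_t .
\]
Moreover $\|\one_{D^c}u\|_2\le\Lambda^{-1/4}$ by \eqref{eq:u}. By the choice of $\Lambda$ we get $\|\one_{E_t}S_tP_tu\|_2\le\eta$, and then $\|\one_{E_t}P_tu\|_2\le2\eta$ by \eqref{eq:IS}. The function $w=\one_{E_t}u$ satisfies $0\le w\le u$, so
\[
\|P_{t/2}w\|_2^2=\langle w,P_tw\rangle\le\langle w,P_tu\rangle\le2\eta .
\]
We compute $\langle w,u\rangle$ by Plancherel's theorem and split the frequencies at $\sqrt t\,|\xi|=N$. This gives
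\[
\|w\|_2^2=\langle w,u\rangle\le e^{N^2/4}\|P_{t/2}w\|_2+N^{-1}\sqrt t\,\|\nabla u\|_2\le\theta^2,
\]
as claimed. Interpolating Steps 1 and 2 with the trivial $L^\infty$ bounds, we obtain
\begin{equation}\label{eq:small}
\|(I-S_t)e^{-tL/2}\|_r+\|\one_{E_t}e^{-tL/2}\|_r\le2^{-q-2}.
\end{equation}

\textbf{Step 3.} Let $g\ge0$ with $\|g\|_r=1$, and let $n\ge1$. Put $h=\min(V,n)^bg$ and $\phi(t)=\|e^{-tL}h\|_r\le n^b$. We decompose
\[
e^{-tL}h=\one_{E_t}e^{-tL}h+\one_{E_t^c}(I-S_t)e^{-tL}h+\one_{E_t^c}S_te^{-tL}h .
\]
By \eqref{eq:small}, the sum of the first two terms has $L^r$ norm at most $2^{-q-2}\phi(t/2)$. On $E_t^c$, H\"older's inequality and the positive moment in \eqref{eq:two} give
\[
S_te^{-tL}h\le S_tP_t(V^bg)\le\big(S_tP_t(V^{q+\varepsilon})\big)^{1/p_0}\big(S_tP_t(g^r)\big)^{1/r}\le C^{1/p_0}\Big(\frac\Lambda t\Big)^b\big(S_tP_t(g^r)\big)^{1/r}.
\]
The last factor has $L^r$ norm one. Since $b\le q+1$, we conclude that
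\[
t^b\phi(t)\le\tfrac12\,(t/2)^b\phi(t/2)+C^{1/p_0}\Lambda^b .
\]
As $\phi$ is bounded, iteration gives $t^b\phi(t)\le2C^{1/p_0}\Lambda^b$. Letting $n\to\infty$ and using duality we obtain \eqref{eq:main}.
\end{proof}

The estimates in Theorems \ref{A} and \ref{B} now follow from Section \ref{sec:def}.

\begin{theorem}\label{thm:Lp}
If $V\in B_q(K)$, $1<p<\infty$ and $0<a\le q/p$, then $\|R_V^a\|_p\le C(p,a,q,K)$. Moreover, $\|R_V^1\|_{q_1}\le C(q,K)$ for some $q_1=q_1(q,K)>q$.
\end{theorem}

\begin{proof}
Propositions \ref{pro:main} and \ref{pro:red} bound $\|R_V^a\|_p$ whenever $p\ge p_0$ and $ap<q+\varepsilon$. For the first claim take $p_0=\min(p,2)$. For the second take $p_0=\min(q,2)$ and $q_1=q+\varepsilon/2$.
\end{proof}

\begin{cor}\label{cor:der}
Both inequalities of Theorem \ref{B} hold for $V\in B_q(K)$.
\end{cor}

\begin{proof}
Note that $V\in L^{q_1}_{\rm loc}$ by \eqref{eq:two}. We combine Theorem \ref{thm:Lp} with Proposition \ref{pro:der}, taking $p_0=p$ if $p\le q_1$ and $p_0=q_1$ otherwise. When $q<p<q_1$, the bound for $\|R_V^1\|_p$ comes from interpolation. The term $V^{1/2}L^{-1/2}$ is the case $a=\frac12$ of Theorem \ref{thm:Lp}.
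\end{proof}

\section{$L^\infty$ boundedness for reverse H\"older potentials}\label{sec:Linf}

In this section and the next we assume that $V\in\Bh(K)$. By Proposition \ref{pro:ball} this covers balls as well. Corollary \ref{cor:smooth} says that
\begin{equation}\label{eq:Zs}
\E_xZ_s^{q+\varepsilon}+\E_xZ_s^{-\delta}\lesssim1,\qquad\text{where } Z_s=V(X_s)/v_x(s).
\end{equation}
The function $(s,x)\mapsto v_x(s)$ is finite for all $s>0$, hence smooth, and it is positive. Since $\int m_x(t)\,d\gamma(x)=\int_0^tv_0(1+s)\,ds<\infty$, the function $m_x$ is finite for a.e.\ $x$. We consider only such $x$. For an interval $I$ we write $m_x(I)=\int_Iv_x(s)\,ds$ and $A_I=\int_IV(X_s)\,ds$.

The negative moment in \eqref{eq:Zs} gives only a small power of decay for $e^{-tL}\one$. The following lemma shows that the gains from separated time intervals multiply.

\begin{lemma}\label{lem:kill}
Let $I_j=[s_j,t_j]\subseteq[0,t]$, $j=1,\dots,n$, be non-degenerate intervals with $2t_{j-1}\le s_j$ for $j\ge2$. Then
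\[
e^{-tL}\one(x)\le C(n,q,K)\prod_{j=1}^nm_x(I_j)^{-\delta/2}.
\]
\end{lemma}

\begin{proof}
If $0<m_y(I)<\infty$, then $A_I/m_y(I)$ is a weighted average of the variables $Z_s$, $s\in I$. By convexity and \eqref{eq:Zs},
\begin{equation}\label{eq:one}
\E_y\,e^{-A_I}\le\E_y\,A_I^{-\delta}\lesssim m_y(I)^{-\delta}.
\end{equation}
Put $t_0=0$, $F_j(y)=m_y(I_j-t_{j-1})$ and $Y_j=F_j(X_{t_{j-1}})$. Then $\E_xY_j=m_x(I_j)$. By the Markov property and \eqref{eq:one}, we have $\E_x[e^{-A_{I_j}}Y_j^\delta\mid\F_{t_{j-1}}]\lesssim1$. Conditioning successively, we get
\begin{equation}\label{eq:prod}
\E_x\prod_je^{-A_{I_j}}Y_j^\delta\lesssim1 .
\end{equation}

For a unit vector $e$, H\"older's inequality and \eqref{eq:RH} give
\[
|\partial_eP_sV(y)|=s^{-1/2}\,\big|\E\big[V(y+\sqrt s\,G)\langle G,e\rangle\big]\big|\lesssim s^{-1/2}P_sV(y).
\]
If $j\ge2$, every $s\in I_j-t_{j-1}$ is at least $t_{j-1}$, so $|\nabla\log F_j|\lesssim t_{j-1}^{-1/2}$. Thus $\log Y_j$ is a function of a standard Gaussian vector with Lipschitz constant $\lesssim1$. Two applications of Gaussian concentration give
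\begin{equation}\label{eq:neg}
\E_xY_j^{-n\delta}\lesssim e^{-n\delta\,\E_x\log Y_j}\lesssim m_x(I_j)^{-n\delta}.
\end{equation}
This also holds for $j=1$, because $Y_1$ is constant. By the Cauchy--Schwarz inequality,
\[
e^{-tL}\one(x)\le\E_x\prod_je^{-A_{I_j}/2}\le\Big(\E_x\prod_je^{-A_{I_j}}Y_j^\delta\Big)^{1/2}\Big(\E_x\prod_jY_j^{-\delta}\Big)^{1/2}.
\]
The lemma follows from \eqref{eq:prod}, H\"older's inequality and \eqref{eq:neg}.
\end{proof}

\begin{theorem}\label{thm:Linf}
Let $V\in\Bh(K)$ and $a>0$. If \eqref{eq:S} holds, then $\|R^a_{\lambda V}\|_\infty\le C(a,q,K,H)$ for all $\lambda>0$. Conversely, if $\|R^a_{\lambda V}\|_\infty\le N$ for all $\lambda>0$, then \eqref{eq:S} holds with $H=(e\,\Gamma(a+1)N)^{1/a}$.
\end{theorem}

\begin{proof}
Assume \eqref{eq:S}, with $H\ge1$. The hypotheses do not change when $V$ is replaced by $\lambda V$, so we take $\lambda=1$. We write \eqref{eq:S} at time $t/2$ and apply $P_u$, where $0<u\le t/2$. This gives
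\[
\tfrac t2\,v_x(u)\le H\int_u^{u+t/2}v_x(s)\,ds\le H\,m_x(t).
\]
With $\theta=1/(4H)$ it follows that $m_x(\theta t)\le\frac12m_x(t)$. Therefore
\[
m_x([\theta t,t])\ge\tfrac12m_x(t)\ge\frac{tV(x)}{2H},\qquad t>0 .
\]
We apply Lemma \ref{lem:kill} with $t_j=(\theta/2)^{n-j}t$ and $s_j=\theta t_j$, choosing $n$ so that $n\delta/2\ge a+1$. We obtain
\begin{equation}\label{eq:decay}
e^{-tL}\one(x)\lesssim(1+tV(x))^{-a-1}.
\end{equation}
Inserting this in \eqref{eq:R} gives $R_V^a\one\lesssim1$ a.e.

For the converse, Jensen's inequality gives $\E_xe^{-\lambda A_s}\ge e^{-\lambda m_x(t)}$ for $s\le t$. Hence, for a.e.\ $x$,
\[
(\lambda tV(x))^a\,e^{-\lambda m_x(t)}\le\Gamma(a+1)N
\]
for all $t>0$ and all rational $\lambda>0$, and by continuity for all $\lambda>0$. Take $\lambda=1/m_x(t)$.
\end{proof}

\begin{remark}
Some non-doubling potentials can be treated in the same way. Let $V=e^\psi$, where $\psi\ge0$ is Lipschitz. By Gaussian concentration, the Gaussian version of \eqref{eq:RH} holds for $\rho\le1$ and every $q$, with $K=e^{q\Lip(\psi)^2/2}$. If $\psi$ is convex, then \eqref{eq:S} holds with $H=1$. The proofs of \eqref{eq:main}, with $Y=0$, and of \eqref{eq:decay} at a time $t\le1$ use \eqref{eq:RH} only for $\rho\le1$. Since $V\ge1$, both estimates extend to $t>1$ by the inequality $e^{-tL}f\le e^{1-t}e^{-L}P_{t-1}f$, $f\ge0$. Thus $\|R_V^a\|_p\le C(p,a,\Lip(\psi))$ for all $a>0$ and $1<p<\infty$, and also for $p=\infty$ if $\psi$ is convex. This applies to the potentials $\beta^{|x|}$, $\beta>1$, considered in \cite{KW}.
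\end{remark}

\section{$L^1$ boundedness for reverse H\"older potentials}\label{sec:L1}

Here the quantity to be estimated is $\|L^{-a}(V^a)\|_\infty$. The ranges $a\le1$ and $a>1$ require different arguments.

\begin{theorem}\label{thm:L1}
Let $V\in\Bh(K)$ and $0<a\le q$. If \eqref{eq:T} holds, then $\|R^a_{\lambda V}\|_1\le C(a,q,K,H)$ for all $\lambda>0$. Conversely, if $\|R^a_{\lambda V}\|_1\le N$ for all $\lambda>0$, then \eqref{eq:T} holds with $H=C(a,q,K)N$.
\end{theorem}

\begin{proof}
In the first implication we may again take $\lambda=1$.

\textbf{Sufficiency for $a\le1$.} By Lemma \ref{lem:kill} with a single interval, there is $\Lambda\lesssim1$ such that $e^{-\tau L}\one(x)\le\frac12$ whenever $m_x(\tau)=\Lambda$. Consider the bounded functions
\[
h_n=\int_0^ne^{-tL}\big(\min(V,n)^a\big)\,t^{a-1}\,dt .
\]
By concavity, $e^{-tL}(V^a)(x)\le v_x(t)^a$. If $m_x(t)<\Lambda$ for all $t$, then \eqref{eq:T} gives $h_n(x)\le H\Lambda^a$. Otherwise we choose $\tau$ with $m_x(\tau)=\Lambda$ and split the integral at $\tau$. Since $(t+\tau)^{a-1}\le t^{a-1}$,
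\[
h_n(x)\le H\Lambda^a+e^{-\tau L}h_n(x)\le H\Lambda^a+\tfrac12\|h_n\|_\infty .
\]
Thus $\|h_n\|_\infty\le2H\Lambda^a$, and we let $n\to\infty$.

\textbf{Sufficiency for $1<a\le q$.} For $0<\theta<1$, H\"older's inequality for the measure $ds/s$ and \eqref{eq:T} give
\[
m_x(t)-m_x(\theta t)\le\big(\log\tfrac1\theta\big)^{1-1/a}H^{1/a}\,m_x(t).
\]
We take $\theta$ so close to $1$ that the right-hand side is at most $\frac12m_x(t)$. Iterating, we find that $m_x(t/2)\gtrsim m_x(t)$ for all $t$.

Given $t$ and $n$, put $t_n=t$ and define $s_j$ and $t_{j-1}$, for $j=n,\dots,1$, by $m_x(s_j)=\frac12m_x(t_j)$ and $t_{j-1}=s_j/2$. Then $m_x([s_j,t_j])\gtrsim m_x(t)$, so Lemma \ref{lem:kill} gives $e^{-tL}\one(x)\lesssim m_x(t)^{-n\delta/2}$. For a sufficiently large $n=n(a,q,K)$, H\"older's inequality and \eqref{eq:Zs} yield
\[
e^{-tL}(V^a)(x)\lesssim v_x(t)^a\,\big(e^{-tL}\one(x)\big)^{1-a/(q+\varepsilon)}\lesssim v_x(t)^a\,(1+m_x(t))^{-a-1}.
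\]
We split the time axis into the sets $\{t:2^{k}\le1+m_x(t)<2^{k+1}\}$, $k\ge0$, and use \eqref{eq:T} on each of them. This gives
\[
\int_0^\infty e^{-tL}(V^a)(x)\,t^{a-1}\,dt\lesssim\sum_{k\ge0}2^{-k(a+1)}\,2^{ka}\lesssim1 .
\]

\textbf{Necessity.} For a.e.\ $x$ and all rational $\lambda>0$ we have
\[
\lambda^a\int_0^\infty\E_x\big[e^{-\lambda A_s}V(X_s)^a\big]\,s^{a-1}\,ds\le\Gamma(a)N .
\]
By \eqref{eq:Zs}, $\E_x\log Z_s\ge-\delta^{-1}\log\E_xZ_s^{-\delta}\ge-C(q,K)$. So for $s\le t$, Jensen's inequality gives
\[
\E_x\big[e^{-\lambda A_s}V(X_s)^a\big]\ge v_x(s)^a\exp\big(-\lambda m_x(s)+a\,\E_x\log Z_s\big)\gtrsim v_x(s)^a\,e^{-\lambda m_x(t)} .
\]
Choosing a rational $\lambda$ with $1\le\lambda m_x(t)\le2$ proves \eqref{eq:T}.
\end{proof}

\section{Examples and counterexamples}\label{sec:ex}

By Minkowski's inequality, the class $\Bh(K)$ is closed under finite sums, with no change in $K$. This makes it convenient in applications. We begin with a slightly more general form of Theorem \ref{D}.

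\begin{cor}\label{cor:pol}
Let $\alpha>0$ and let $V_0=\sum_j\|\pi_j\|^\alpha$ be a non-empty finite sum, where the $\pi_j$ are non-zero polynomial maps of degree at most $n$ from $\R^d$ to normed spaces. Suppose that $M^{-1}V_0\le V\le MV_0$. Then
\[
\|R_V^a\|_p\le C(n,\alpha,M,a),\qquad a>0,\quad1\le p\le\infty,
\]
and both inequalities of Theorem \ref{B} hold for all $1<p<\infty$ with a constant $C(n,\alpha,M,p)$.
\end{cor}

\begin{proof}
We use the equivalence of moments of polynomials \cite{CW}: if $\pi$ is a polynomial map of degree at most $n$ with values in a normed space and $0<\alpha<\beta<\infty$, then
\[
\big(\E\|\pi(G)\|^\beta\big)^{1/\beta}\le C(n,\alpha,\beta)\big(\E\|\pi(G)\|^\alpha\big)^{1/\alpha}.
\]
It shows that $V\in\Bh(K)$ for every $q$, with $K=K(n,\alpha,M,q)$.

By scaling and compactness, there is $H_0=H_0(n,\alpha)$ such that every scalar polynomial $\varphi$ of one variable and of degree at most $n$ satisfies
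\[
t\sup_{0\le u\le t}|\varphi(\sqrt u)|^\alpha\le H_0\int_0^t|\varphi(\sqrt s)|^\alpha\,ds .
\]
Composing with norming functionals extends this to vector-valued $\varphi$. We apply it to $\varphi(\rho)=\pi_j(x+\rho G)$, take expectations and sum over $j$. With the convention $v_x(0)=V(x)$, we obtain
\[
t\sup_{0\le u\le t}v_x(u)\le M^2H_0\,m_x(t).
\]
This implies \eqref{eq:S}, and also \eqref{eq:T} for every $a>0$. Theorems \ref{thm:Linf} and \ref{thm:L1}, with $q=a+1$, give the bounds for $p=\infty$ and $p=1$. The other values of $p$ follow by interpolation. The last claim is Corollary \ref{cor:der} with $q=p$.
\end{proof}

\begin{cor}\label{cor:many}
Let $w\in\Bb(K)$ on $\R^k$, let $N\ge2$, and put $V(x_1,\dots,x_N)=\sum_{i<j}w(x_i-x_j)$ on $\R^{kN}$. Then the estimates of Theorems \ref{A} and \ref{B} hold with constants independent of $N$ and $k$. In particular, this applies to $w(y)=|y|^{-1}$ on $\R^3$ for every $1<q<3$.
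\end{cor}

\begin{proof}
By Proposition \ref{pro:ball}, $w\in\Bh(K')$. The map $x\mapsto x_i-x_j$ sends isotropic Gaussian measures on $\R^{kN}$ to isotropic Gaussian measures on $\R^k$. Hence each summand belongs to $\Bh(K')$, and so does $V$.
\end{proof}

It remains to prove the sharpness part of Theorem \ref{A}. For $p=a=1$ the operator $R_V^1$ is always a contraction \cite[Theorem 4.3]{AB}. The first two examples below are close to those given for $a=\frac12$ in \cite{Dz2}. In the third, the obstruction comes from letting the dimension grow.

\begin{pro}\label{pro:sharp}
Let $1<q<\infty$, $1\le p\le\infty$ and $a>0$. Suppose that $ap>q$, or that $p=1$ and $a\ne1$. Then, for some $K$, the norms $\|R_V^a\|_p$ have no finite upper bound as $d$ varies and $V$ ranges over $\Bb(K)\cap\Bc(K)\cap\Bh(K)$.
\end{pro}

\begin{proof}
Recall that in a fixed dimension $|x|^{-\kappa}$ is a $B_q$ weight when $0<\kappa<d/q$. By Proposition \ref{pro:ball} it then belongs to all three classes for some $K$.

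\textbf{The case $ap>q$.} Take $d=1$ and $V=|x|^{-\kappa}$ with $1/(ap)<\kappa<1/q$. Then $\sup_xm_x(1)<\infty$. Let $f=\one_{[-1,1]}$. For $|x|\le\frac12$, $t\le1$ and a sufficiently large fixed $M$, Markov's inequality gives
\[
e^{-tL}f(x)\ge e^{-M}\big(P_tf(x)-m_x(1)/M\big)\gtrsim1 .
\]
Thus $R_V^af\gtrsim|x|^{-\kappa a}$ near the origin, and $R_V^af\notin L^p$. This includes $p=\infty$.

\textbf{The case $p=1$, $a<1$.} Fix $d>2q$ and take $V=|x|^{-2}$. Then $v_x(s)\approx(|x|^2+s)^{-1}$. As $t\to\infty$, the left-hand side of \eqref{eq:T} grows like $\log t$, whereas $m_x(t)^a$ grows like $(\log t)^a$. By Theorem \ref{thm:L1}, $\sup_\lambda\|R^a_{\lambda V}\|_1=\infty$.

\textbf{The case $p=1$, $1<a\le q$.} Take $V=|x|^{\sqrt d}$. Let $Y$ be standard Gaussian, uniform on $[-\frac12,\frac12]^d$, or uniform on the ball of radius $\sqrt d$. In each case $Y$ is symmetric, $\E|Y|\ge\sqrt d/4$, and $Y$ is $1$-concentrated. For the ball, the last property holds because $Y$ is a projection of the uniform distribution on the sphere of radius $\sqrt d$ in $\R^{d+2}$, which has Ricci curvature $1$, see \cite{Le}.

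By symmetry, $\mu=\E|x+Y|\ge\sqrt d/4$. The inequality $z\le\mu e^{z/\mu-1}$, concentration and Jensen's inequality give
\[
\E|x+Y|^{q\sqrt d}\le\mu^{q\sqrt d}\,e^{q^2d/(2\mu^2)}\le e^{8q^2}\big(\E|x+Y|^{\sqrt d}\big)^q .
\]
By homogeneity, $V$ lies in all three classes with $K=e^{8q}$, in every dimension.

Both sides of \eqref{eq:T} are continuous in $x$, so we may test this condition at $x=0$. There $v_0(s)=cs^{\sqrt d/2}$, which forces $H\ge a^{-1}(1+\sqrt d/2)^{a-1}$. By Theorem \ref{thm:L1}, $\sup_\lambda\|R^a_{\lambda V}\|_1\gtrsim d^{(a-1)/2}$.
\end{proof}

\end{document}
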